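\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{framed}
\usepackage{hyperref}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\bF{\mathbb{F}}
\def\dom{\textsc{Dom-Enum}\xspace}
\def\KK{K_t\boxminus K_t}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{property}[thm]{Property}
\newtheorem{fact}[thm]{Fact}

\title[Minimal Dominating Sets and Induced Minors]{A Dichotomy for Enumerating Minimal Dominating Sets in Graphs with Excluded Induced Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Listing the minimal dominating sets of co-bipartite graphs is as hard as the Transversal problem, which has no output-polynomial algorithm under the Exponential Time Hypothesis. We prove that this is the only obstruction among graph classes closed under induced minors. For every co-bipartite graph $H$, the minimal dominating sets of graphs with no induced minor $H$ can be listed in incremental polynomial time. Chordal graphs correspond to $H=C_4$, and graphs with an excluded minor to the case where $H$ is complete. We also show that, under the same hypothesis, the degree of the polynomial has to depend on $H$.
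\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{enumeration algorithm} outputs every solution of its instance exactly once. It is \emph{output-polynomial} if its total running time is polynomial in the sizes of the input and of the output. The best known question in the area concerns the \emph{Transversal problem}, where one has to list the inclusion-wise minimal sets meeting all the hyper-edges of a hypergraph (see \cite{EG95,EGM03} for applications). Fredman and Khachiyan \cite{FK96} solved it in quasi-polynomial time. Recently Kobayashi, Kurita and Wasa \cite{KKW26} proved that it has no output-polynomial algorithm unless the Exponential Time Hypothesis (ETH) fails, and Elbassioni, Gajjala and Ray \cite{EGR26} gave an algorithm matching their lower bound. The task is now to locate the border between the tractable and the intractable instances.

We study this border for the \dom problem, which asks for the list of the minimal dominating sets of a graph. Kant\'e, Limouzy, Mary and Nourine \cite{KLMN14} showed that \dom is equivalent to the Transversal problem, even in \emph{co-bipartite} graphs, those whose vertex set is the union of two cliques. On the positive side, polynomial delay algorithms are known for degenerate graphs \cite{EGM03}, and hence for graphs with an excluded minor, for chordal graphs by Kant\'e, Limouzy, Mary, Nourine and Uno \cite{KLMNU14}, and for chordal bipartite graphs \cite{CDG25}. Two very general results are the output-polynomial algorithm of Bonamy, Defrain, Heinrich, Pilipczuk and Raymond \cite{BDHPR20} for graphs of bounded clique number and some variants, and the incremental polynomial algorithm of Mary \cite{Mary24} for bounded VC-dimension. Neither of these two parameters is bounded in chordal graphs.

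A graph is an \emph{induced minor} of $G$ if it is obtained from $G$ by deleting vertices and contracting edges. Chordal graphs are the graphs with no induced minor $C_4$, and $K_t$-minor-free graphs are those with no induced minor $K_t$. In both cases the excluded graph is co-bipartite. This is unavoidable, because every induced minor of a co-bipartite graph is co-bipartite, so that excluding any other graph leaves all the hard instances of \cite{KLMN14} in the class. Our main result says that this obvious necessary condition is also sufficient.

\begin{thm}\label{thm:main}
Let $\cG$ be a class of graphs closed under induced minors.
\begin{enumerate}
\item If some co-bipartite graph does not belong to $\cG$, then the \dom problem in $\cG$ can be solved in incremental polynomial time.
\item Otherwise the \dom problem in $\cG$ has no output-polynomial algorithm, unless ETH fails.
\end{enumerate}
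\end{thm}

The second item is a direct consequence of \cite{KLMN14,KKW26}. Our contribution is the first one, which is unconditional. It applies for instance when the excluded induced minor is the prism, the octahedron, the complement of any forest, or the disjoint union $2K_t$ of two cliques of any size. To our knowledge, \dom had not been classified before over all the classes closed under a containment relation for which both outcomes occur in proper classes. We do not obtain polynomial delay or polynomial space, so for chordal graphs themselves the guarantee of \cite{KLMNU14} is stronger.

We have no analogue of the clique tree for these classes, and we do not decompose the input graph. We look instead at the matching between the vertices of a solution and their private neighbors. We show that it can be split into a bounded number of matchings, each with an independent set on one of its two sides. We then show that every such matching can be split in two, so that the vertices of one part and the private neighbors of the other belong to a small family that we are able to list. Thus, for each vertex of a solution, we can guess either the vertex or its private neighbor, although we cannot choose which. This partial information turns out to be enough to find a new solution.

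\medskip
\paragraph*{\bf Summary.} Section \ref{sec:prelim} contains the definitions and the known results that we use. In Section \ref{sec:hard} we show that no single polynomial works for all the classes of Theorem \ref{thm:main}(1). The structural theorem is proved in Section \ref{sec:cover} and the algorithm is given in Section \ref{sec:algo}. Some open questions close the paper.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Definitions and Notations}

Graphs are finite, simple and undirected, and we follow \cite{Diestel} for standard terminology. The vertex set and the edge set of $G$ are $V_G$ and $E_G$, its chromatic number is $\chi(G)$, and $n\ge 1$ is the number of vertices of the input graph. For $S\subseteq V_G$ we denote by $N(S)$ the set of vertices outside $S$ that have a neighbor in $S$, and we let $N[S]:=S\cup N(S)$. We write $N(x)$ and $N[x]$ when $S=\{x\}$. A set $S$ is \emph{connected} if $G[S]$ is non-empty and connected. Two disjoint sets are \emph{adjacent} if some edge joins them. Logarithms are in base $2$.

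A set $D$ \emph{dominates} the vertices of $N[D]$, and it is a \emph{dominating set} if $N[D]=V_G$. The set of the inclusion-wise minimal dominating sets of $G$ is denoted by $\cD(G)$. It contains all the maximal independent sets. For a dominating set $Z$ we let $\min(Z)$ be the member of $\cD(G)$ obtained by scanning $Z$ in a fixed order and removing each vertex whose removal leaves a dominating set. A vertex $p$ is a \emph{private neighbor} of $x\in Z$ with respect to $Z$ if $N[p]\cap Z=\{x\}$. We allow $p=x$. The following is immediate.

\begin{fact}\label{fact:private}
Let $Z$ be a dominating set and let $x\in Z$. If $x$ has a private neighbor with respect to $Z$, then every dominating subset of $Z$ contains $x$. Otherwise $Z\setminus\{x\}$ is a dominating set.
\end{fact}

An enumeration algorithm runs in \emph{incremental polynomial time} if, for every $k\ge 0$, after $k$ outputs it produces the next one or stops within a time polynomial in $n$ and $k$. Such an algorithm is output-polynomial. It has \emph{polynomial delay} if this time is polynomial in $n$ alone. ETH states that, for some $\varepsilon>0$, $3$-\textsc{Sat} with $\nu$ variables cannot be solved in time $O(2^{\varepsilon\nu})$. By \cite{IPZ01} one gets an equivalent statement by counting clauses instead of variables.

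\begin{thm}[\cite{TIAS77}]\label{thm:mis}
The maximal independent sets of a graph can be listed with polynomial delay.
\end{thm}

\begin{thm}[\cite{KLMN14,KKW26}]\label{thm:cobip}
If the \dom problem in co-bipartite graphs has an output-polynomial algorithm, then so has the Transversal problem, and ETH fails.
\end{thm}

\subsection{Induced Minors}

A graph $H$ is an induced minor of $G$ if and only if there are disjoint connected sets $W_v\subseteq V_G$, for $v\in V_H$, such that $W_u$ and $W_v$ are adjacent exactly when $uv\in E_H$. These sets are called \emph{branch sets}. The induced minor relation is transitive. As in \cite{KKST17}, we denote by $\KK$ the graph made of two disjoint cliques of size $t$ joined by a perfect matching.

\begin{property}\label{prop:universal}
Every co-bipartite graph $H$ is an induced minor of $\KK$ for some $t\ge 1$.
\end{property}

\begin{proof}
Partition $V_H$ into two cliques $A$ and $B$, and let $F$ be the set of edges between them. Index the matching edges of $\KK$ by $V_H\cup F$. For $v\in A$, let $W_v$ consist of the vertices of the first clique whose index is $v$ or an edge of $F$ incident with $v$. Define $W_v$ for $v\in B$ in the same way, in the second clique. These are the required branch sets.
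\end{proof}

We need two classical results on dense graphs. An \emph{$r$-biclique} is a subgraph isomorphic to $K_{r,r}$, not necessarily induced.

\begin{thm}[Mader \cite{Mader67}]\label{thm:mader}
For every $h$ there is an integer $\mu\ge 1$ such that every non-empty graph $\Gamma$ with $|E_\Gamma|\ge \mu|V_\Gamma|$ has $K_h$ as a minor.
\end{thm}

\begin{thm}[K\"uhn and Osthus \cite{KO04}]\label{thm:ko}
For every graph $H$ and every $r$ there is an integer $d\ge 1$ such that every graph of average degree at least $d$ contains an $r$-biclique or an induced subdivision of $H$.
\end{thm}

\section{When Small Components Mean Large Exponents}\label{sec:hard}

In a split graph, the removal of a suitable clique leaves only isolated vertices, and \dom is easy in such graphs \cite{KLMN14}. Suppose that we allow the remaining components to have up to $t-1$ vertices. The graphs obtained in this way have no induced minor $2K_t$. Indeed, the branch sets of one of the two copies of $K_t$ would avoid the clique, and would then lie in a single component with at least $t$ vertices.

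These graphs already show what kind of algorithm one can expect for Theorem \ref{thm:main}. The proof below adapts the polynomial labels of Kobayashi, Kurita and Wasa \cite{KKW26}, also used in \cite{Mary26}. We work over a field of constant size, which keeps the number of small components low. This section is not used in the rest of the paper.

\begin{thm}\label{thm:lower}
Assume ETH. For every $a\ge 1$ there is $t$ such that no algorithm lists $\cD(G)$ in time $O((n+|\cD(G)|)^a)$ for all graphs $G$ with no induced minor $2K_t$.
\end{thm}

\begin{proof}
Fix $\delta\in(0,1)$. We choose successively an integer $d>3/\delta$, a power of two $q\ge d$, and an integer $t\ge 3$, such that
\begin{equation}\label{eq:constants}
\frac{d}{q}\log\left(e\,q^{d+1}\right)<\delta\qquad\text{and}\qquad\frac{q^d\log t}{t-2}<\delta .
\end{equation}
Let $\varphi$ be an instance of $3$-\textsc{Sat} with $m$ clauses, where $m$ is large with respect to these constants. After adding unused variables, we partition the variables into $\ell:=\lceil 3m/(d\log q)\rceil\le m$ blocks of size $d\log q$. We identify the $q^d$ assignments of a block with the polynomials of degree less than $d$ over $\bF_q$. We also partition the clauses into groups $\cC_z$, for $z\in\bF_q$, each of size at most $\lceil m/q\rceil$.

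The graph $G$ is built as follows. Let $Y$ be the set of the pairs $(i,f)$, where $i$ is a block and $f$ is an assignment of this block. We say that $(i,f)$ \emph{satisfies} a clause if it makes one of its literals true. Let $P$ be a clique with one vertex $p(C,\alpha)$ for each clause $C$ and each $\alpha\in\bF_q^{\ell}$. For $C\in\cC_z$, the vertex $p(C,\alpha)$ is adjacent to $(i,f)$ if and only if $(i,f)$ satisfies $C$ or $f(z)\ne\alpha_i$. Finally, partition $Y$ arbitrarily into $g:=\lceil |Y|/(t-2)\rceil$ sets of size at most $t-2$. Add a new \emph{dummy} vertex to each of these sets and make the result a clique. These $g$ cliques are the components of $G-P$, so $G$ has no induced minor $2K_t$. We have $|Y|\le mq^d$ and $|P|\le mq2^{3m/d}\le 2^{\delta m}$.

Call a set \emph{consistent} if it avoids $P$ and contains at most one vertex $(i,f)$ for each $i$. We claim that $\varphi$ is satisfiable if and only if some member of $\cD(G)$ is consistent. A satisfying assignment, together with the dummy vertices, gives a consistent dominating set $Z$, and $\min(Z)$ is consistent. Conversely, let $D$ be a consistent dominating set and let $C\in\cC_z$. Choose $\alpha$ with $\alpha_i=f(z)$ for all $(i,f)\in D$. A vertex of $D$ that dominates $p(C,\alpha)$ has to satisfy $C$. This proves the claim.

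Suppose now that $\varphi$ is not satisfiable, and let $D\in\cD(G)$. Because of the dummy vertices, $D$ meets every component of $G-P$. Let $D_0\subseteq D$ contain one vertex of each of them. As $D_0$ dominates $V_G\setminus P$, we have $D=D_0\cup D_1$ for every $D_1\subseteq D$ that dominates $P$. We show that $D_1$ can be taken small. If $D$ meets $P$, one vertex of $P$ is enough. Otherwise, since $D$ is not consistent, it contains two vertices $(i,f)\neq(i,f')$. They dominate all the $p(C,\alpha)$ with $C\in\cC_z$, except for the at most $d-1$ values of $z$ with $f(z)=f'(z)$. Consider such a value $z$. If two vertices of $D$ from a same block take different values at $z$, then these two vertices dominate all the $p(C,\alpha)$ with $C\in\cC_z$. If not, we can choose $\alpha$ as in the previous paragraph, and every clause of $\cC_z$ is satisfied by a vertex of $D$. Then $\lceil m/q\rceil$ vertices of $D$ dominate all these $p(C,\alpha)$. We thus obtain $D_1\subseteq Y$ of size at most $2+(d-1)\lceil m/q\rceil\le dm/q$.

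By \eqref{eq:constants} there are at most $t^g\le 2^{\delta m}$ possibilities for $D_0$, and at most $|P|+(e\,q^{d+1})^{dm/q}\le 2^{\delta m+1}$ for $D_1$. Hence $n+|\cD(G)|\le 2^{3\delta m}$ whenever $\varphi$ is not satisfiable.

Assume that an algorithm as in the statement exists for this $t$. We run it on $G$ for the $O(2^{3a\delta m})$ steps that suffice in the unsatisfiable case. The formula is satisfiable if and only if the algorithm has not stopped or has output a consistent set. So $3$-\textsc{Sat} is solved in time $2^{O(a\delta m)}$, with an absolute constant in the exponent. This contradicts ETH when $\delta$ is small enough.
\end{proof}

The algorithm must therefore guess a number of objects that depends on the class. The next section introduces the parameter that controls this number.

\section{One-Sided Covers}\label{sec:cover}

A \emph{semi-induced matching} of $G$ is a set $M$ of ordered pairs $u=(u^1,u^2)$ of vertices, all $2|M|$ vertices being distinct, such that for $u,v\in M$ we have $u^1v^2\in E_G$ if and only if $u=v$. For $S\subseteq M$ and $j\in\{1,2\}$ we let $S^j:=\{u^j\mid u\in S\}$. Nothing is required of the edges inside $M^1$ or inside $M^2$. We say that $M$ is \emph{one-sided} if $M^1$ or $M^2$ is an independent set. Matchings with an independent side have been used in the study of width parameters \cite{BKR23}.

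The \emph{one-sided cover number} $\osc(G)$ is the least $c\ge 1$ such that every semi-induced matching of $G$ can be partitioned into $c$ one-sided ones, some of them possibly empty. For instance $\osc(G)\le\chi(G)$, and $\osc(\KK)=t$. The goal of this section is the following.

\begin{thm}\label{thm:structure}
For every $t\ge 1$ there is $c$ such that $\osc(G)\le c$ for every graph $G$ with no induced minor $\KK$.
\end{thm}

We begin with two lemmas on an arbitrary graph $F$. For $k\ge 1$, a set $S\subseteq V_F$ is \emph{$k$-solid} in $F$ if it is connected and if, for every $W\subseteq V_F$ with $|W|<k$, at most one component of $F-W$ meets $S$. Note that the paths which keep $S$ together are allowed to leave $S$. The first lemma uses an extremal choice that is usual in the search for highly connected subgraphs (see for instance \cite{PTT16}).

\begin{lem}[Solid Partition]\label{lem:partition}
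The vertex set of every graph $F$ can be partitioned into $k$-solid sets, and these sets can be colored with $2k+1$ colors so that no two sets of the same color are adjacent.
\end{lem}

\begin{proof}
We use induction on $|V_F|$, the empty graph being trivial. Let $S$ be inclusion-wise minimal among the non-empty sets with $|N(S)|\le 2k$. It exists since $V_F$ is such a set. It is connected, because every component $S'$ of $F[S]$ satisfies $N(S')\subseteq N(S)$.

Suppose that $|W|<k$ and that two components of $F-W$ meet $S$. One of them, with vertex set $C$, contains at most $k$ vertices of $N(S)$. Now $S\cap C$ is a non-empty proper subset of $S$, and $N(S\cap C)\subseteq W\cup(N(S)\cap C)$ has at most $2k$ vertices. This contradicts the choice of $S$. So $S$ is $k$-solid.

Apply the induction hypothesis to $F-S$. A set that is $k$-solid in $F-S$ is $k$-solid in $F$. At most $2k$ of the sets obtained are adjacent to $S$, so that one color is available for $S$.
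\end{proof}

\begin{lem}[Rooted Clique]\label{lem:rooted}
Let $S$ be $2t$-solid in $F$, and suppose that $F[S]$ contains an $r$-biclique with $r\ge 3t$. Let $a_1,\ldots,a_t\in S$ and $b_1,\ldots,b_t\in V_F$ be $2t$ distinct vertices. Then $F':=F-\{b_1,\ldots,b_t\}$ contains disjoint, pairwise adjacent, connected sets $C_1,\ldots,C_t$ with $a_i\in C_i$ for all $i$.
\end{lem}

\begin{proof}
Let $Q$ be the set of vertices of the biclique that belong to $F'$. It has at least $2t$ vertices on each side. Let $W\subseteq V_{F'}$ with $|W|<t$. Some $a_i$ and some vertex of $Q$ are not in $W$. Both are in $S$, and $|W\cup\{b_1,\ldots,b_t\}|<2t$, so they lie in the same component of $F'-W$. By Menger's theorem, $F'$ contains $t$ disjoint paths starting at $a_1,\ldots,a_t$, each meeting $Q$ exactly in its last vertex.

These paths miss at least $t$ vertices on each side of $Q$. We extend each path by a new vertex of $Q$, taken on the side opposite to its last vertex. The extended paths are disjoint and each of them meets both sides, so they are pairwise adjacent.
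\end{proof}

For the rest of the section we fix $t\ge1$. Let $\mu$ be given by Theorem \ref{thm:mader} for $h=2t$, let $r:=(8\mu+1)t$, and let $d$ be given by Theorem \ref{thm:ko} for $\KK$ and $r$. We also fix a graph $G$ with no induced minor $\KK$, and a semi-induced matching $M$ of $G$. For $j\in\{1,2\}$, let $G_j$ be the graph with vertex set $M$ in which $uv$ is an edge when $u^jv^j\in E_G$. So $G_1$ and $G_2$ are two graphs on the same vertex set, and $S\subseteq M$ is one-sided if and only if it is independent in one of them.

\begin{property}\label{prop:twographs}
Let $S,T\subseteq M$ and let $j\in\{1,2\}$.
\begin{enumerate}
\item The sets $S^1$ and $T^2$ are disjoint. They are adjacent in $G$ if and only if $S\cap T\ne\emptyset$.
\item If $\chi(G_j[S])>d$, then $G_j[S]$ contains an $r$-biclique.
\end{enumerate}
\end{property}

\begin{proof}
The first item is the definition of a semi-induced matching. In the second, $G_j[S]$ has an induced subgraph of minimum degree at least $d$. This graph is isomorphic to an induced subgraph of $G$, so it contains no induced subdivision of $\KK$. We conclude with Theorem \ref{thm:ko}.
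\end{proof}

The next lemma says that a biclique of one of the two graphs cannot be concentrated in a dense solid set of the other.

\begin{lem}[Spread of Bicliques]\label{lem:spread}
Let $B$ be $2t$-solid in $G_2$, and suppose that $G_2[B]$ contains an $r$-biclique. If $L$ is a side of an $r$-biclique of $G_1$, then $|L\cap B|<t$.
\end{lem}

\begin{proof}
Suppose that $a_1,\ldots,a_t$ are distinct elements of $L\cap B$, and take distinct $b_1,\ldots,b_t$ on the other side of the biclique of $G_1$. Let $C_1,\ldots,C_t$ be given by Lemma \ref{lem:rooted} applied in $G_2$. In $G$, the sets $\{a_i^1,b_i^1\}$ are connected and pairwise adjacent, and so are the sets $C_i^2$. Moreover $\{a_i,b_i\}$ meets $C_l$ if and only if $i=l$. By Property \ref{prop:twographs}(1) these $2t$ sets are the branch sets of an induced minor $\KK$, a contradiction.
\end{proof}

Apply Lemma \ref{lem:partition} with $k=2t$ to $G_1$ and to $G_2$. We call \emph{$j$-pieces} the sets of the partition obtained for $G_j$. Each element of $M$ lies in one $1$-piece and in one $2$-piece, and its \emph{type} is the ordered pair of the colors of these pieces. There are at most $(4t+1)^2$ types.

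\begin{lem}[Existence of a Sparse Piece]\label{lem:sparse}
Let $R$ be a non-empty subset of $M$ whose elements all have the same type. Then there are $j\in\{1,2\}$ and a $j$-piece $S$ such that $S\cap R\ne\emptyset$ and $\chi(G_j[S\cap R])\le d$.
\end{lem}

\begin{proof}
Let $\cP_j$ be the set of the $j$-pieces that meet $R$. They have the same color, so no two of them are adjacent in $G_j$. Suppose that the statement is false. By Property \ref{prop:twographs}(2), $G_j[S\cap R]$ contains an $r$-biclique for each $j$ and each $S\in\cP_j$. The two sides of $M$ play symmetric roles, so we may assume that $|\cP_1|\ge|\cP_2|$.

For each $A\in\cP_1$ fix an $r$-biclique of $G_1[A\cap R]$. Let $L_A$ be one of its sides, and let $h_A$ be a vertex of the other side. Let $B_A\in\cP_2$ be the $2$-piece containing $h_A$. The set $L_A$ is covered by the members of $\cP_2$, and each of them contains fewer than $t$ of its elements by Lemma \ref{lem:spread}. Since $|L_A|=(8\mu+1)t$, the set $L_A$ meets at least $8\mu$ members of $\cP_2\setminus\{B_A\}$.

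Form $\cQ\subseteq\cP_2$ by keeping each piece independently with probability $1/2$. Let $\Gamma$ be the bipartite graph on the disjoint union of $\cP_1$ and $\cQ$, in which $A\in\cP_1$ is adjacent to $B\in\cQ$ when $B_A\notin\cQ$ and $L_A\cap B\ne\emptyset$. The expected number of edges of $\Gamma$ is at least $8\mu|\cP_1|/4$, and $\Gamma$ has at most $2|\cP_1|$ vertices. We can therefore fix $\cQ$ so that $|E_\Gamma|\ge\mu|V_\Gamma|$. By Theorem \ref{thm:mader}, $\Gamma$ has $K_{2t}$ as a minor. Keeping only the branch sets of this minor and deleting the unwanted edges between them, we get a connected subgraph $\Gamma'$ of $\Gamma$ that has $\KK$ as an induced minor. To reach a contradiction, it remains to show that $\Gamma'$ is an induced minor of $G$.

For each edge $AB$ of $\Gamma'$, with $A\in\cP_1$ and $B\in\cQ$, choose $u_{AB}\in L_A\cap B$. For each vertex $A\in\cP_1$ of $\Gamma'$ let
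\[
S_A:=\{h_A\}\cup\{u_{AB}\mid AB\in E_{\Gamma'}\}.
\]
We take $S_A^1$ as the branch set of $A$, and $B^2$ as the branch set of $B\in\cQ$. The set $S_A$ is connected in $G_1$ because $h_A$ is adjacent to all of $L_A$, and $B$ is connected in $G_2$ because it is solid. Since $S_A\subseteq A$, the sets $S_A^1$ are pairwise disjoint and non-adjacent, and the same holds for the sets $B^2$. Finally, $A$ is not isolated in $\Gamma'$, so $B_A\notin\cQ$, and $h_A$ lies in no member of $\cQ$. Hence $S_A$ meets $B$ if and only if $AB\in E_{\Gamma'}$. By Property \ref{prop:twographs}(1), $\Gamma'$ is an induced minor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $U$ be the set of the elements of $M$ of a given type. Start with $R:=U$ and $U_1:=U_2:=\emptyset$. While $R$ is not empty, take $j$ and $S$ as in Lemma \ref{lem:sparse}, and move $S\cap R$ from $R$ to $U_j$. The sets moved to $U_j$ are $d$-colorable in $G_j$. They lie in distinct $j$-pieces of the same color, so no two of them are adjacent in $G_j$. Thus $\chi(G_j[U_j])\le d$ at the end, and $U$ is partitioned into $2d$ one-sided matchings. Doing this for each type gives $\osc(G)\le 2d(4t+1)^2$, a bound that depends only on $t$.
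\end{proof}

\section{The Algorithm}\label{sec:algo}

In this section we prove the following, with no assumption on induced minors.

\begin{thm}\label{thm:algo}
There is an algorithm that takes an integer $c$, a graph $G$ with $\osc(G)\le c$, and a set $\cK\subseteq\cD(G)$ of size $k$. In time $6^c(k+1)^{4c+4}n^{O(1)}$ it returns a member of $\cD(G)\setminus\cK$, or correctly reports that $\cK=\cD(G)$.
\end{thm}

We fix $c$, $G$ and $\cK$, and we call \emph{known} the members of $\cK$. The algorithm first lists two auxiliary families of vertex sets, and finds a new solution if one of them is too large. It then tries all the combinations, of a prescribed form, of one known solution and $2c+1$ auxiliary sets.

\subsection{Enumeration of Auxiliary Sets}

Let $I$ be a maximal independent set of $G$, so that $N(I)=V_G\setminus I$. We compute greedily an inclusion-wise minimal subset $I'$ of $I$ with $N(I')=V_G\setminus I$, and we let $I'':=I\setminus I'$. We associate three families with $I$:
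\begin{align*}
\cN(I)&:=\{N(J)\mid J\subseteq I\},\\
\cJ(I)&:=\{J\mid J\subseteq I'\},\\
\cS(I)&:=\{S\subseteq V_G\setminus I\mid \text{for all } v\in S \text{ there is } u\in I'' \text{ with } N(u)\cap S=\{v\}\}.
\end{align*}
None of them is larger than $\cD(G)$. Bounding an auxiliary family by extending its members to distinct solutions is a technique of \cite{BDHPR20}, and our treatment of $\cS(I)$ follows the same lines as the one of triangle-free graphs there.

\begin{lem}[Injections]\label{lem:injection}
Each of $\cN(I)$, $\cJ(I)$ and $\cS(I)$ has an injection into $\cD(G)$ that can be evaluated in time polynomial in $n$.
\end{lem}

\begin{proof}
Let $W\in\cN(I)$ and let $J:=\{v\in I\mid N(v)\subseteq W\}$, so that $N(J)=W$. Set $Z:=J\cup(V_G\setminus(I\cup W))$. The vertices of $W$ are dominated by $J$, and each vertex of $I\setminus J$ has a neighbor outside $I\cup W$. So $Z$ is a dominating set. Each vertex of $J$ is its own private neighbor with respect to $Z$. By Fact \ref{fact:private} we have $\min(Z)\cap I=J$, and hence $\min(Z)$ determines $W$.

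By the minimality of $I'$, each vertex of $I'$ has a neighbor that is adjacent to no other vertex of $I'$. So $J\mapsto N(J)$ is an injection from $\cJ(I)$ into $\cN(I)$, which we compose with the previous one.

Finally let $S\in\cS(I)$, and set $Z:=S\cup I'\cup(I''\setminus N(S))$. This is a dominating set because $I'$ dominates $V_G\setminus I''$. If $u\in I''$ and $N(u)\cap S=\{v\}$, then $u\notin Z$ and $u$ has no neighbor in $I$, so $u$ is a private neighbor of $v$ with respect to $Z$. Therefore $\min(Z)\setminus I=S$.
\end{proof}

With $I$ ranging over all the maximal independent sets of $G$, we define
\[
\cA:=\bigcup_I\big(\cJ(I)\cup\cS(I)\big)\qquad\text{and}\qquad \cB:=\{N[P]\mid P\in\cA\}\cup\bigcup_I\cN(I).
\]
Both families contain the empty set.

\begin{lem}[Listing of $\cA$ and $\cB$]\label{lem:listing}
In time $(k+1)^2n^{O(1)}$ one can either find a member of $\cD(G)\setminus\cK$, or compute $\cA$ and $\cB$. In the second case $k\ge 1$, $|\cA|\le 2k^2$ and $|\cB|\le 3k^2$.
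\end{lem}

\begin{proof}
We store all families in tries, so that membership is tested in time polynomial in $n$. We list the maximal independent sets with Theorem \ref{thm:mis}, and we stop as soon as one of them is not known. If this does not happen, their number is between $1$ and $k$.

Let $I$ be one of them. The families $\cJ(I)$ and $\cS(I)$ are closed under taking subsets and membership in them is easy to test, so they are generated from $\emptyset$ by adding one vertex at a time. The family $\cN(I)$ is generated from $\emptyset$ by adding one set $N(v)$, with $v\in I$, at a time. Each family is thus explored by a breadth-first search, in polynomial time per member found. Whenever a new member is found we compute its image by Lemma \ref{lem:injection}, and we stop if this image is not known. By injectivity, either we stop after at most $k+1$ members, or the family has at most $k$ members. The bounds follow.
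\end{proof}

The family $\cA$ is related to one-sided matchings as follows.

\begin{property}[One Side is Listed]\label{prop:listed}
Every one-sided semi-induced matching $M$ can be partitioned into two sets $S$ and $T$ such that $S^1\in\cA$ and $T^2\in\cA$.
\end{property}

\begin{proof}
The statement is symmetric in the two sides, so we may assume that $M^1$ is contained in a maximal independent set $I$. Let $S:=\{u\in M\mid u^1\in I'\}$ and $T:=M\setminus S$. Then $S^1\in\cJ(I)$. For $u\in T$ we have $u^1\in I''$, $u^2\notin I$ and $N(u^1)\cap T^2=\{u^2\}$. Hence $T^2\in\cS(I)$.
\end{proof}

\subsection{Enumeration of Candidates}

A set is \emph{fresh} if it is a dominating set and contains no known set. A fresh set exists if and only if $\cK\ne\cD(G)$, and if $Z$ is fresh then $\min(Z)$ is a new solution. So we only have to find one fresh set, which need not be minimal.

Let $v_1,\ldots,v_n$ be the vertices of $G$. For $0\le i\le n$ let $V_{\le i}:=\{v_1,\ldots,v_i\}$ and $V_{>i}:=V_G\setminus V_{\le i}$. A \emph{left set} is a set of the form
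\[
D\cup A_1\cup\cdots\cup A_c\qquad\text{with } D\in\cK \text{ and } A_1,\ldots,A_c\in\cA,
\]
and a \emph{right set} is a set of the form
\[
V_G\setminus(B_0\cup B_1\cup\cdots\cup B_c)\qquad\text{with } B_0,\ldots,B_c\in\cB .
\]
A \emph{candidate} is a set that, for some $1\le i\le n$, coincides with a left set on $V_{\le i-1}$ and with a right set on $V_{>i}$. It may or may not contain $v_i$.

Building a new transversal from a few known ones is a classical idea, see \cite{EG95,Mary24}. The algorithm of \cite{EGR26} completes a prefix with the union of a few known solutions, or with the complement of the union of a few hyper-edges. The difference here is that a single auxiliary set can stand for arbitrarily many vertices or hyper-edges.

\begin{lem}[Fresh Candidate]\label{lem:candidate}
If $\emptyset\ne\cK\ne\cD(G)$, then some candidate is fresh.
\end{lem}

\begin{proof}
Order the subsets of $V_G$ lexicographically: $Z$ precedes $Z'$ if the first vertex on which they differ belongs to $Z'$. Let $F$ be the first fresh set in this order. An index $i\in\{0,\ldots,n\}$ is \emph{left-good} if $F$ coincides with a left set on $V_{\le i}$. It is \emph{right-good} if some fresh set coincides with $F$ on $V_{\le i}$ and with a right set on $V_{>i}$. Clearly $0$ is left-good and $n$ is right-good.

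We claim that every index is left-good or right-good. This is enough. Indeed, if $i$ is the smallest positive right-good index, then $i-1$ is left-good, and the fresh set which witnesses that $i$ is right-good is a candidate.

To prove the claim, fix $i$ and let $X:=F\cap V_{\le i}$. Let $Z$ be inclusion-wise maximal among the fresh sets with $Z\cap V_{\le i}=X$. For $x\in X$, the set $Z\setminus\{x\}$ precedes $F$, so it is not fresh. As it contains no known set, it is not a dominating set. By Fact \ref{fact:private} we can thus choose, for each $x\in X$, a vertex $p(x)$ with
\[
N[p(x)]\cap Z=\{x\}.
\]

Let $X_0:=\{x\in X\mid p(x)=x\}$ and $B_0:=N(X_0)$. The vertices of $X_0$ have no neighbor in $Z$. So $X_0$ is independent, $B_0\in\cB$, and $B_0\cap Z=\emptyset$. For $x\in X\setminus X_0$ we have $p(x)\notin Z$, and therefore $M:=\{(x,p(x))\mid x\in X\setminus X_0\}$ is a semi-induced matching. Since $\osc(G)\le c$, Property \ref{prop:listed} gives a partition of $M$ into sets $S_1,T_1,\ldots,S_c,T_c$ with $S_l^1\in\cA$ and $T_l^2\in\cA$ for all $l$. We let
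\[
A_l:=S_l^1\in\cA\qquad\text{and}\qquad B_l:=N[T_l^2]\in\cB\qquad(1\le l\le c),
\]
and we write $A:=A_1\cup\cdots\cup A_c$ and $B:=B_0\cup\cdots\cup B_c$. By construction,
\begin{enumerate}
\item[(a)] $A\subseteq X$ and $B\cap Z\subseteq X$,
\item[(b)] $N[p(x)]\subseteq B\cup\{x\}$ for every $x\in X\setminus A$.
\end{enumerate}

By (a), $Z\cap V_{>i}$ is disjoint from $B$. If $Z\cap V_{>i}=V_{>i}\setminus B$, then $i$ is right-good. Otherwise there is a vertex $y\in V_{>i}\setminus(B\cup Z)$. By the maximality of $Z$, the dominating set $Z\cup\{y\}$ is not fresh, so it contains a known set $D$. By (b), for each $x\in X\setminus A$ the vertex $p(x)$ is still a private neighbor of $x$ with respect to $Z\cup\{y\}$. Fact \ref{fact:private} gives $X\setminus A\subseteq D$. On the other hand $D\cap V_{\le i}\subseteq X$ and $A\subseteq X$. Hence $(D\cup A)\cap V_{\le i}=X$, and $i$ is left-good.
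\end{proof}

\subsection{Enumeration of Minimal Dominating Sets}

The two steps are put together as follows.

\begin{framed}
\begin{small}
\begin{tabbing}
{\bf Algorithm} {\sf NextSolution}$(G,c,\cK)$\\
\ \ \ \ \ \ \ $G$: graph with $\osc(G)\le c$, \ $\cK$: subset of $\cD(G)$\\
1. run the procedure of Lemma \ref{lem:listing}\\
2. {\bf if} it finds $D\in\cD(G)\setminus\cK$ {\bf then return} $D$\\
3. {\bf for} each left set $L$, each right set $R$, each $1\le i\le n$ and each $Q\subseteq\{v_i\}$ {\bf do}\\
4. \ \ \ $Z:=(L\cap V_{\le i-1})\cup Q\cup(R\cap V_{>i})$\\
5. \ \ \ {\bf if} $Z$ is fresh {\bf then return} $\min(Z)$\\
6. {\bf end for}\\
7. {\bf report} that $\cK=\cD(G)$
\end{tabbing}
\end{small}
\end{framed}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
A set returned at Step 2 or at Step 5 belongs to $\cD(G)\setminus\cK$. If Step 7 is reached, then $\cK\neq\emptyset$ by Lemma \ref{lem:listing} and no candidate is fresh, so $\cK=\cD(G)$ by Lemma \ref{lem:candidate}. The loop runs over the tuples that define the left and right sets, and is executed at most
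\[
k\,(2k^2)^c\cdot(3k^2)^{c+1}\cdot 2n=6^{c+1}k^{4c+3}n
\]
times. Each execution takes time $k\,n^{O(1)}$, as we may assume that $c\le n$. Together with Lemma \ref{lem:listing} this gives the announced bound.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a co-bipartite graph $H$ is not in $\cG$, and let $t$ be given by Property \ref{prop:universal}. Since $\cG$ is closed under induced minors, no graph of $\cG$ has $\KK$ as an induced minor. By Theorem \ref{thm:structure} there is a constant $c$ with $\osc(G)\le c$ for all $G\in\cG$. Starting from $\cK=\emptyset$, we call {\sf NextSolution}$(G,c,\cK)$ repeatedly, and each returned set is output and added to $\cK$. By Theorem \ref{thm:algo} this lists $\cD(G)$ in incremental polynomial time. If $\cG$ contains all the co-bipartite graphs, then Theorem \ref{thm:cobip} applies.
\end{proof}

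\section{Conclusion}

Assuming ETH, we have shown that three properties of a class closed under induced minors are equivalent: it has an output-polynomial algorithm for the \dom problem, it misses a co-bipartite graph, and its one-sided cover number is bounded. The authors of \cite{KLMNU14} asked for a parameter, tied to co-bipartite graphs, that would account for tractability in many graph classes. For classes closed under induced minors, the largest $t$ such that $\KK$ is an induced minor does so exactly. Our results do not classify the classes that are closed only under induced subgraphs.

Does every class of Theorem \ref{thm:main}(1) admit polynomial delay, or at least an output-polynomial algorithm using polynomial space? Theorem \ref{thm:lower} only shows that the degree of the delay would have to depend on the class. The graphs of Section \ref{sec:hard}, made of one clique and of components of bounded size, are a natural first case.

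Our bound on the one-sided cover number goes through Theorem \ref{thm:ko} and is presumably far from tight. What is the largest value of $\osc(G)$ among the graphs with no induced minor $\KK$, and what is the best exponent for \dom in these graphs, as functions of $t$?

\end{document}
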